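# Model checking HS without descriptors or counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Molinari's thesis *Model checking: the interval way* states that model checking (MC) for the interval temporal logic HS, over finite Kripke structures and under homogeneity, is decidable in nonelementary time and is EXPSPACE-hard already for the fragment BE. We give a short proof of both claims. For decidability, we attach to each trace a finite value that can be updated state by state. For hardness, we replace counters by a single formula, which forces the shortest intervals satisfying a given property to be all the intervals of one length. The same two tools close the gap between the bounds. MC for BE is in EXPSPACE by a counting argument of a few lines, while MC for full HS is TOWER-complete.

**Keywords:** model checking, interval temporal logics, computational complexity.

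## 1 Introduction

Halpern and Shoham's logic HS [HS91] evaluates formulas on intervals rather than on points. It serves as a specification language for model checking (MC) once the finite paths of a Kripke structure are read as intervals. Under the *homogeneity assumption*, a proposition letter is true on a path exactly when it is true in each of its states. The central result of [Mol19, Sections 2.3–2.4], which originates in [MMM+16, BMM+19], is the following.

**Main theorem.** *MC for HS over finite Kripke structures is decidable, with a nonelementary upper bound. It is EXPSPACE-hard under polynomial-time reductions, even for the fragment BE of prefixes and suffixes.*

Decidability has been proved with trees called descriptors and, more simply, with nondeterministic automata synchronized with the Kripke structure [BMMP20]. Hardness has been proved by encoding tilings whose cells carry binary counters. The matching upper bound for BE came later, through an involved normal form [DMPS23].

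In our proof, each half of the main theorem rests on one lemma. The first says that a recursively defined *digest* of a path determines the truth value of the formula and can be maintained as the path grows. The second says that *any* formula can safely be used to measure the rows of a computation. Hence the reduction never has to check that counters are well formed, initialized or incremented.

**Organization of the paper.**

- Section 2 fixes the notation.
- Sections 3 and 4 contain the whole proof of the main theorem.
- Section 5, on which that proof does not depend, shows that both bounds are tight. It recovers the bound of [DMPS23] for two larger fragments, and it refutes the conjecture of [Mol19, Chapter 9] that MC for full HS is elementary.
- Section 6 compares our arguments with earlier ones and credits the ideas they borrow.

## 2 Preliminaries: Kripke structures and HS

A *finite Kripke structure* is a tuple $K=(AP,S,R,\mu,s_0)$. Here $AP$ is a finite set of proposition letters, $S$ is a finite set of states, $R\subseteq S\times S$ is left-total, $\mu:S\to 2^{AP}$ is a labelling, and $s_0\in S$.

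A *trace* is a non-empty finite path $\rho$ in $(S,R)$. We write $|\rho|$ for its number of states and $\mathrm{fst}(\rho)$, $\mathrm{lst}(\rho)$ for its first and last state. The trace is *initial* if $\mathrm{fst}(\rho)=s_0$. A *factor* of $\rho$ is a non-empty contiguous part of it. The sets of its non-empty proper prefixes and suffixes are $\mathrm{Pref}(\rho)$ and $\mathrm{Suff}(\rho)$.

HS formulas are generated by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle X\rangle\varphi,\qquad p\in AP,\quad X\in\{A,\bar A,B,\bar B,E,\bar E\}.$$
We have $\rho\models p$ iff $p\in\mu(s)$ for every state $s$ of $\rho$. We have $\rho\models\langle X\rangle\psi$ iff $\psi$ holds on some trace $\sigma$ that is *$X$-related* to $\rho$, in the following sense.

| $X$ | condition on $\sigma$ | $X$ | condition on $\sigma$ |
|---|---|---|---|
| $A$ | $\mathrm{fst}(\sigma)=\mathrm{lst}(\rho)$ | $\bar A$ | $\mathrm{lst}(\sigma)=\mathrm{fst}(\rho)$ |
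| $B$ | $\sigma\in\mathrm{Pref}(\rho)$ | $\bar B$ | $\rho\in\mathrm{Pref}(\sigma)$ |
| $E$ | $\sigma\in\mathrm{Suff}(\rho)$ | $\bar E$ | $\rho\in\mathrm{Suff}(\sigma)$ |

As in [Mol19], the other six modalities of HS are abbreviations that use their argument once, such as $\langle D\rangle\psi=\langle B\rangle\langle E\rangle\psi$. Besides the usual connectives, we use $[X]\psi=\neg\langle X\rangle\neg\psi$ and
$$[G]\psi=\psi\wedge[B]\psi\wedge[E]\psi\wedge[B][E]\psi,$$
which says that all factors satisfy $\psi$. A fragment is named by listing its modalities. The size $|\varphi|$ is the number of nodes in the syntax tree of $\varphi$.

The *MC problem* asks whether $K\models\varphi$, that is, whether all initial traces of $K$ satisfy $\varphi$. We set $\mathrm{Tower}(0)=1$ and $\mathrm{Tower}(n+1)=2^{\mathrm{Tower}(n)}$.

## 3 Digests and the decidability proof

We first specify what must be remembered about a trace while it is read from left to right.

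**Definition 3.1 (Digest).** The *$\varphi$-digest* $d_\varphi(\rho)$ of a trace $\rho$ is defined by induction on $\varphi$.

| $\varphi$ | $d_\varphi(\rho)$ |
|---|---|
| $p,\ \langle A\rangle\psi,\ \langle\bar A\rangle\psi$ | the truth value of $\varphi$ on $\rho$ |
| $\neg\psi,\ \langle\bar B\rangle\psi$ | $d_\psi(\rho)$ |
| $\psi\vee\chi$ | $(d_\psi(\rho),d_\chi(\rho))$ |
| $\langle B\rangle\psi$ | a fresh symbol $\star$ if $\rho\models\varphi$, and $d_\psi(\rho)$ otherwise |
| $\langle X\rangle\psi$ with $X\in\{E,\bar E\}$ | $\{d_\psi(\sigma):\sigma\text{ is }X\text{-related to }\rho\}$ |

Suppose that $\psi$ and $\chi$ have $N$ and $N'$ distinct digests. Then the five rows give at most $2$, $N$, $NN'$, $N+1$ and $2^N$ digests, respectively. Hence there are at most $\mathrm{Tower}(|\varphi|)$ $\varphi$-digests, whatever $K$ is.

We call $v_\varphi(\rho)=(d_\varphi(\rho),\mathrm{lst}(\rho))$ the *vertex* of $\rho$. The finite graph $G_\varphi$ consists of the vertices of all traces, with an edge $v_\varphi(\rho)\to v_\varphi(\rho t)$ for each successor $t$ of $\mathrm{lst}(\rho)$.

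**Lemma 3.2.** *Given $K$ and $\varphi$, one can compute:*

1. *$v_\varphi(t)$, from a state $t$;*
2. *$v_\varphi(\rho t)$, from $v_\varphi(\rho)$ and a successor $t$ of $\mathrm{lst}(\rho)$;*
3. *the truth value of $\varphi$ on $\rho$, from $v_\varphi(\rho)$.*

By (1) and (2), the graph $G_\varphi$ can be constructed. Moreover, the non-empty paths from $v_\varphi(\rho)$ lead exactly to the vertices of the proper right extensions of $\rho$. By (3), each vertex can be marked *true* or *false*.

**Proof.** We argue by induction on $\varphi$. Proposition letters and Boolean connectives are immediate.

- $\varphi=\langle\bar B\rangle\psi$. Items (1) and (2) are those of $\psi$. For (3), test whether a non-empty path of $G_\psi$ leads from $v_\psi(\rho)$ to a true vertex.

- $\varphi=\langle B\rangle\psi$. We have $d_\varphi(t)=d_\psi(t)$, and $\rho\models\varphi$ iff $d_\varphi(\rho)=\star$. If $d_\varphi(\rho)=\star$, then $d_\varphi(\rho t)=\star$. Otherwise we know $v_\psi(\rho)$, and $d_\varphi(\rho t)$ is $\star$ if $\rho\models\psi$ and $d_\psi(\rho t)$ if not.

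- $\varphi=\langle E\rangle\psi$ or $\langle\bar E\rangle\psi$. The traces $\sigma$ related to $\rho$ all end in $\mathrm{lst}(\rho)$, so $v_\varphi(\rho)$ gives us the set of their vertices $v_\psi(\sigma)$. For (3), test whether one of these is true. The traces related to $\rho t$ are the traces $\sigma t$, together with $t$ in the case of $E$. This gives (2). As for (1), $d_\varphi(t)$ is empty in the case of $E$. In the case of $\bar E$, it is the set of all $d$ such that $(d,t)$ has an incoming edge in $G_\psi$.

- $\varphi=\langle A\rangle\psi$ or $\langle\bar A\rangle\psi$. A one-state trace $t$ satisfies $\langle A\rangle\psi$ iff a true vertex of $G_\psi$ is reachable from $v_\psi(t)$. It satisfies $\langle\bar A\rangle\psi$ iff $G_\psi$ has a true vertex of the form $(d,t)$. This gives (1). For (2), $d_\varphi(\rho t)$ equals $d_\varphi(t)$ in the first case and $d_\varphi(\rho)$ in the second. Item (3) is trivial. ∎

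**Theorem 3.3.** *MC for HS over finite Kripke structures is decidable in time polynomial in $|K|$ and $\mathrm{Tower}(|\varphi|)$.*

**Proof.** Following Lemma 3.2, build the marked graphs of the subformulas of $\varphi$ bottom-up. Each has at most $|S|\cdot\mathrm{Tower}(|\varphi|)$ vertices. Then $K\models\varphi$ iff no false vertex of $G_\varphi$ is reachable from $v_\varphi(s_0)$. ∎

**Remark 3.4.** The proof also covers regular expressions as atomic formulas [Mol19, Chapter 7]. The digest for an expression is the set of states reached by a nondeterministic automaton for it. The bound stands if the expression contributes the size of that automaton to $|\varphi|$.

## 4 EXPSPACE-hardness of MC for BE

We use *complete* Kripke structures, in which $R=S\times S$, so that every non-empty word over $S$ is a trace. Such a structure has a trace satisfying $\varphi$ iff $K\not\models[E]\neg\varphi$, whichever state is initial. Deterministic classes are closed under complement, so it suffices to prove hardness of deciding whether some trace satisfies $\varphi$.

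We identify a proposition letter with the set of states it labels. For $i\ge1$, let
$$\mathit{first}_i(p)=\langle B\rangle\big(\langle E\rangle^{i-1}p\wedge\neg\langle E\rangle^{i}\top\big),\qquad \mathit{last}_i(p)=\langle E\rangle\big(\langle B\rangle^{i-1}p\wedge\neg\langle B\rangle^{i}\top\big).$$
These say that the trace is longer than $i$ and that its $i$-th state from the left (respectively, from the right) is in $p$.

**Encoding of computations.** Let $M$ be a deterministic Turing machine with states $Q$, tape alphabet $\Gamma$, blank $\square$ and one right-infinite tape. We assume that $M$ never moves left from its first cell and that it repeats a halting configuration forever.

Put $\Delta=\Gamma\cup(Q\times\Gamma)\cup\{\#\}$. Let $\delta(a,b,c)$ be the next content of a cell that holds $b$ and whose neighbours hold $a$ and $c$. We set $\delta(a,\#,c)=\#$, so a head that moves onto $\#$ disappears.

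For a non-empty input $x$, let $u=\square\,\#\,(q_0,x_1)\,x_2\cdots x_{|x|}$ and $k=|u|$. For each $\ell>k$, define the infinite word $c^\ell=c_1c_2\cdots$ by
$$c_1\cdots c_\ell=u\,\square^{\ell-k},\qquad c_{i+\ell}=\delta(c_i,c_{i+1},c_{i+2})\quad(i\geq1).\tag{$*$}$$
Then $c^\ell=\square\,\#\,C_0\,\#\,C_1\,\#\cdots$, where $C_t$ is the configuration after $t$ steps on a tape of $\ell-2$ cells. Thus the accepting state occurs in $c^\ell$ iff $M$ accepts $x$ within $\ell-2$ cells. In particular, a wrong value of $\ell$ never causes a wrong acceptance.

**Rulers.** Consider any complete structure in which each state carries a *symbol* from $\Delta$. We use $a\in\Delta$ as the proposition letter for the states with symbol $a$.

**Definition 4.1 (Ruled trace).** Let $\nu$ be a formula. A trace is *$(\nu,\ell)$-ruled* if all its factors of length $\ell$ satisfy $\nu$ and none of its shorter factors does.

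The two equations in $(*)$ correspond to the formulas
$$\mathit{init}=\bigwedge_{i=1}^k\mathit{first}_i(u_i)\wedge[E]^k\square,$$
$$\mathit{step}=\bigvee_{a,b,c\in\Delta}\big(\mathit{first}_1(a)\wedge\mathit{first}_2(b)\wedge\mathit{first}_3(c)\wedge\mathit{last}_1(\delta(a,b,c))\big).$$
Note that $\mathit{init}$ holds iff the symbols spell a word of $u\,\square^+$. For an arbitrary formula $\nu$, let
$$\begin{aligned}\mathit{run}(\nu)={}&[G]\big(\langle B\rangle\nu\leftrightarrow\langle E\rangle\nu\big)\\
&\wedge\ \langle B\rangle\big(\nu\wedge\neg\langle B\rangle\nu\wedge\mathit{init}\big)\\
&\wedge\ [G]\big((\langle B\rangle\nu\wedge\neg\langle B\rangle\langle B\rangle\nu)\to\mathit{step}\big).\end{aligned}$$

**Lemma 4.2.** *A trace $\rho$ satisfies $\mathit{run}(\nu)$ iff, for some $\ell$ with $k<\ell<|\rho|$, it is $(\nu,\ell)$-ruled and its symbols spell a prefix of $c^\ell$.*

**Proof.** Suppose that $\rho\models\mathit{run}(\nu)$. By the second conjunct, some proper prefix satisfies $\nu$. Let $\ell<|\rho|$ be the least length of a factor satisfying $\nu$. On a factor of length $\ell+1$, the first conjunct says that its prefix of length $\ell$ satisfies $\nu$ iff its suffix of length $\ell$ does. So $\nu$ propagates from one factor of length $\ell$ to all of them, and $\rho$ is $(\nu,\ell)$-ruled.

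For both implications we may therefore assume that $\rho$ is $(\nu,\ell)$-ruled, with $\ell<|\rho|$. On the factors of $\rho$:

- $\langle B\rangle\nu$ and $\langle E\rangle\nu$ both mean "the length exceeds $\ell$";
- $\nu\wedge\neg\langle B\rangle\nu$ means "the length is $\ell$";
- $\langle B\rangle\nu\wedge\neg\langle B\rangle\langle B\rangle\nu$ means "the length is $\ell+1$".

Hence the first conjunct holds. The other two say precisely that $\ell>k$ and that the symbols of $\rho$ obey $(*)$. ∎

It remains to find a small $\nu$ for which *some* traces are ruled with an exponential $\ell$. We use de Bruijn sequences [dB46]. For each $n\geq 2$, there is an infinite binary word in which the factors of length $n$ at positions $i$ and $j$ coincide iff $i\equiv j\pmod{2^n}$. To obtain one, repeatedly follow an Euler circuit of the graph on $\{0,1\}^{n-1}$ in which each word of length $n$ is an edge from its prefix to its suffix. The reduction does not construct this word.

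**Theorem 4.3.** *MC for BE is EXPSPACE-hard under polynomial-time reductions, even over a fixed Kripke structure.*

**Proof.** Let $M$ decide an EXPSPACE-complete language. Given $x$, choose $n\ge k$, polynomial in $|x|$, such that $M$ uses at most $2^n$ cells on $x$. Take the complete structure on $\Delta\times\{0,1\}$, put $z=\Delta\times\{1\}$, and let
$$\nu=\langle B\rangle^n\top\wedge\bigwedge_{i=1}^n\big(\mathit{first}_i(z)\leftrightarrow\mathit{last}_{n+1-i}(z)\big).$$
This says that the trace is longer than $n$ and that its first $n$ bits equal its last $n$ bits. Let $\mathit{acc}$ be the set of states whose symbol carries the accepting state of $M$. The BE formula $\varphi_x=\mathit{run}(\nu)\wedge\langle E\rangle\mathit{acc}$ can be built in polynomial time.

If some trace satisfies $\varphi_x$, then by Lemma 4.2 the accepting state occurs in some $c^\ell$. So $M$ accepts $x$.

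Conversely, suppose that $M$ accepts $x$, and let $\ell=2^n+n$. Take a prefix of $c^\ell$ that is longer than $\ell$ and ends in an accepting symbol. Pair its symbols with the bits of a de Bruijn sequence. A factor of length $m$ of this trace satisfies $\nu$ iff $m-n$ is a positive multiple of $2^n$. The trace is thus $(\nu,\ell)$-ruled, and it satisfies $\varphi_x$ by Lemma 4.2. ∎

Theorems 3.3 and 4.3 together prove the main theorem.

## 5 Tightness of the two bounds

### 5.1 EXPSPACE MC algorithm for $A\bar ABE\bar B$ and $A\bar ABE\bar E$

Although each occurrence of $\langle E\rangle$ introduces a level of sets into the digests, these sets are small.

**Lemma 5.1.** *If $\langle\bar E\rangle$ does not occur in $\varphi$, then a trace $\rho$ and its suffixes have, in total, at most $2^{|\varphi|}$ distinct $\varphi$-digests.*

**Proof.** Fix $\rho$ and call this number $w_\varphi$. The first four rows of Definition 3.1 bound $w_\varphi$ by $2$, $w_\psi$, $w_\psi w_\chi$ and $w_\psi+1$, respectively. For $\varphi=\langle E\rangle\psi$, the digests of longer and longer suffixes form an increasing chain of subsets of a set of size $w_\psi$. Hence $w_\varphi\le w_\psi+1$. The claim follows by induction. ∎

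**Theorem 5.2.** *MC for $A\bar ABE\bar B$, for $A\bar ABE\bar E$, and for BE is EXPSPACE-complete.*

**Proof.** Hardness is Theorem 4.3. Let $\varphi$ have size $n$ and contain no $\langle\bar E\rangle$. By Lemma 5.1, the digest for any subformula is a term of depth at most $n$ and branching at most $2^n$. So every vertex can be written with $b=2^{O(n^2)}+O(\log|S|)$ bits.

We run the procedures of Lemma 3.2 recursively, without storing the graphs. All questions about a graph $G_\psi$, including whether a string is one of its vertices, reduce to reachability from known vertices. We answer them by Savitch's algorithm [Sav70] on $b$-bit strings, which needs space $O(b^2)$ plus the space of one edge test.

A test made by this search fails if it meets an ill-formed term or one longer than $b$. This does not affect paths that start in a genuine vertex. The recursion has depth $O(n)$, so the total space is $2^{O(n^2)}\cdot|K|^{O(1)}$.

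If $\varphi$ contains no $\langle\bar B\rangle$, reverse the edges of $K$ and exchange $A,B,\bar B$ with $\bar A,E,\bar E$, respectively. This is allowed because Section 3 does not use left-totality. Then search for a false vertex of the form $(d,s_0)$. ∎

### 5.2 TOWER-hardness of MC for $BE\bar B\bar E$

TOWER is the class of problems decidable in time $\mathrm{Tower}(e(n))$ for some elementary function $e$. Hardness for it refers to elementary-time reductions [Sch16]. In this subsection, all structures are complete and all formulas are in $BE\bar B\bar E$.

We say that a formula *measures* $L$ if some trace satisfies it and all such traces have length $L$. We shall turn a formula measuring $L$ into a ruler, and the ruler into a formula measuring at least $2^L$.

A *projection* is a surjective morphism $\pi:S'^*\to S^*$ that maps each state either to a state or to the empty word $\varepsilon$.

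**Lemma 5.3.** *From a projection $\pi$ and a formula $\varphi$ over $S$, one can build a formula $\varphi^\pi$ over $S'$, of size $O(|\varphi|)$, such that $\rho\models\varphi^\pi$ iff $\pi(\rho)\ne\varepsilon$ and $\pi(\rho)\models\varphi$.*

**Proof.** Let $I$ be the set of erased states and $V=S'\setminus I$. Then $\neg I$ says that $\pi(\rho)\neq\varepsilon$, and $\eta=V\vee\langle E\rangle V$ says that the last state is not erased. For a letter $p$, let $p'$ be the letter $I\cup\{s\in V:\pi(s)\in p\}$. Put
$$p^\pi=\neg I\wedge p',\qquad(\neg\psi)^\pi=\neg I\wedge\neg\psi^\pi,\qquad(\psi\vee\chi)^\pi=\psi^\pi\vee\chi^\pi,$$
$$(\langle\bar B\rangle\psi)^\pi=\neg I\wedge\langle\bar B\rangle(\eta\wedge\psi^\pi),\qquad(\langle B\rangle\psi)^\pi=[\bar B]\langle B\rangle(\eta\wedge\langle B\rangle\psi^\pi).$$

For $\bar B$, the proper right extensions of $\rho$ that end in $V$ project onto exactly the proper right extensions of $\pi(\rho)$.

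For $B$, note that $[\bar B]\langle B\rangle\xi$ holds iff $\xi$ holds on $\rho$ or on a proper prefix of $\rho$. So the translation asks for a prefix that satisfies $\psi^\pi$ and is followed, later in $\rho$, by a state of $V$. The prefixes followed by such a state project onto exactly the proper prefixes of $\pi(\rho)$, apart from the empty word, which $\psi^\pi$ excludes.

The cases of $\bar E$ and $E$ are symmetric. ∎

Let $\zeta$ measure $L$ over $S$, and fix a trace $Z\models\zeta$. For a machine with symbol set $\Delta$, put
$$S'=S\times\{0,1\}\times\{\text{blue},\text{red}\}\times\Delta .$$
We call the second component the *parity* and the third the *colour*.

For a word $Y$ over $S$, let $Y_i$ and $\widehat Y_i$ be its blue and red copies with parity $i$. The symbols of these copies are arbitrary. A trace over $S'$ is *standard* if, symbols aside, it is a prefix of $Z_0Z_1Z_0Z_1\cdots$.

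**Lemma 5.4.** *From $\zeta$ one can build a formula $\nu$ over $S'$, of size $O(|\zeta|)$, such that all standard traces are $(\nu,L+1)$-ruled.*

**Proof.** Let $\pi_0$, $\pi_1$ and $\pi_r$ keep the first component of the states of parity $0$, of parity $1$ and of red colour, respectively, and erase all other states. Put
$$\theta=\zeta^{\pi_0}\wedge\zeta^{\pi_1}\wedge\zeta^{\pi_r},\qquad\nu=\neg\big(\langle\bar B\rangle\theta\vee\langle\bar E\rangle\langle\bar B\rangle\theta\big).$$
A trace satisfying $\theta$ has $2L$ states, of which $L$ are red. It cannot contain $L+1$ blue states, so every blue trace of length $L+1$ satisfies $\nu$.

Now take a factor $\sigma$ of a standard trace with $|\sigma|\le L$. It is a prefix of some $Y_iX_{1-i}$, where $Z=XY$ and $Y\neq\varepsilon$. All three projections of
$$\widehat X_i\;Y_i\;X_{1-i}\;\widehat Y_{1-i}$$
equal $Z$, so this trace satisfies $\theta$. It extends $\sigma$ properly to the right, and possibly to the left. Hence $\sigma\not\models\nu$. ∎

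**Lemma 5.5.** *If $\zeta$ measures $L\geq8$ over $S$, one can build a formula $\zeta'$ of size $O(|\zeta|)$, over $O(|S|)$ states, that measures some $L'\ge2^L$.*

**Proof.** Fix a machine that, on a one-letter input, keeps cell $1$ as a marker and forever increments a binary number, initially zero, in cells $2,3,\dots$. The least significant bit comes first, and the head moves no further right than the carry. Thus the machine first visits cell $m\geq2$ after at least $2^{m-2}$ steps.

Let $\mathit{head}$ be the set of states whose symbol is in $Q\times\Gamma$, and let $\mathit{stop}=\mathit{last}_2(\mathit{head})\wedge\mathit{last}_1(\#)$. In $c^{L+1}$ the tape has $L-1$ cells and each step takes $L$ symbols. So there is a shortest prefix of $c^{L+1}$ that ends with a head symbol followed by $\#$, and its length is $L'\ge L\cdot2^{L-3}\ge2^L$.

Take $\nu$ from Lemma 5.4, let $\pi$ keep the first component of every state, and put
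$$\zeta'=\mathit{run}(\nu)\wedge\langle B\rangle\big(\nu\wedge\neg\langle B\rangle\nu\wedge\langle B\rangle\zeta^\pi\wedge\neg\langle B\rangle\langle B\rangle\zeta^\pi\big)\wedge\mathit{stop}\wedge\neg\langle B\rangle\mathit{stop}.$$
By Lemma 4.2, a trace satisfying $\zeta'$ is $(\nu,\ell)$-ruled and spells a prefix of $c^\ell$, for some $\ell$. Since $\zeta^\pi$ holds only on traces of length $L$, the second conjunct forces $\ell=L+1$. The last two conjuncts then force the length to be $L'$.

Conversely, the standard trace of length $L'$ that spells a prefix of $c^{L+1}$ satisfies $\zeta'$, by Lemmas 5.4 and 4.2. ∎

**Theorem 5.6.** *MC for $BE\bar B\bar E$, and for full HS, is TOWER-complete. In particular, it is not elementary.*

**Proof.** Membership is Theorem 3.3. Let $M$ decide a problem in TOWER. Given $x$, choose $h\ge|x|$, elementary in $|x|$, such that $M$ uses at most $\mathrm{Tower}(h)$ cells on $x$.

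Over a single state, $\langle B\rangle^7\top\wedge\neg\langle B\rangle^8\top$ measures $8$. Applying Lemma 5.5 $h$ times gives a formula that measures some $L\ge\mathrm{Tower}(h+2)$. Apply Lemma 5.4 to this formula, with the symbols of $M$, to obtain $\nu$. The constants in both lemmas do not depend on $\zeta$ or $S$, and we keep only the proposition letters that occur in the formula. So the construction takes time $2^{O(h)}$.

Consider $\mathit{run}(\nu)\wedge\langle E\rangle\mathit{acc}$, built for $M$ and $x$. If some trace satisfies it, then $M$ accepts $x$ by Lemma 4.2. Conversely, suppose that $M$ accepts $x$. Since $L+1>k$ and $L-1\geq\mathrm{Tower}(h)$, some prefix of $c^{L+1}$ longer than $L+1$ ends in an accepting symbol. The standard trace spelling this prefix satisfies the formula. ∎

## 6 Related work

In [MMM+16] and [Mol19, Chapter 2], a descriptor records the nested prefixes and suffixes of a trace. That proof needs left and right extension properties, a preservation theorem and a quotient construction.

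The simplest earlier decidability proof we know is that of [BMMP20], also presented in [Mol19, Section 7.2]. It introduces a class of nondeterministic automata synchronized with $K$ and proves it closed under union, complementation and four modalities. The underlying idea, that each formula defines a regular set of traces, comes from that work. Section 3 is a deterministic version of it. The last row of Definition 3.1 is the subset construction [RS59], and $\star$ is the usual accepting sink. Determinism makes the special class of automata and its complementation unnecessary. For decidability alone this is a streamlining. Its main benefit is that it exposes the chain used in Lemma 5.1.

The hardness proof of [BMM+19] and [Mol19, Section 2.4] spreads each cell of a tiling over a block of states containing its column number. Its formula checks the format of the blocks, their initial and final values, the increments and the row separators. Lemma 4.2 makes these checks unnecessary, since it holds for every $\nu$. The use of rulers to compare consecutive configurations goes back to Stockmeyer [Sto74], as does the use of a counting machine to obtain longer rulers.

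Della Monica, Montanari, Puppis and Sala [DMPS23] proved that satisfiability for BE under homogeneity is in EXPSPACE, by translating formulas into a normal form of bounded modal depth. They observed that overlapping intervals have few degrees of freedom, and Lemma 5.1 is a form of that observation. With digests it gives the bound directly, without a normal form.

Bozzelli, Montanari and Peron [BMP21] proved nonelementary lower bounds on the length of representatives of descriptors, and left the complexity of MC itself open. To the best of our knowledge, Theorem 5.6 is new. Lemma 5.3 is a relativization in the spirit of those used for BE in [Mol19, Section 6.3].

## 7 Conclusions

We have derived the main theorem of [Mol19] from two lemmas, one on updating digests and one on rulers. They also locate the source of the nonelementary cost. MC is TOWER-complete when $B$, $E$, $\bar B$ and $\bar E$ are all available. It is in EXPSPACE as soon as one of them is removed from the six basic modalities: by Theorem 5.2 for $\bar B$ and $\bar E$, and by [Mol19, Section 4.2] for $B$ and $E$.

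Lemma 5.4 relies on extensions that branch in both directions. It therefore says nothing about HS interpreted over a single linear order.
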